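\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\renewcommand{\mid}{\::\:}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Direct proofs for locally solid convergences]
{Direct proofs of two theorems on locally solid convergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bilokopytov, Conradie, Troitsky, and van der Walt proved that the
  adherence of an ideal in a complete Hausdorff locally solid
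  convergence space is a projection band whenever the unbounded
  modification commutes with restriction to the ideal. We derive this
  theorem from the axioms and a single inequality, without monotone
  convergence or relative uniform convergence. We also give a short
  proof of their theorem that order convergence is Choquet exactly on
  discrete vector lattices, without representing the lattice by
  continuous functions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A net in a Banach lattice $X$ is un-null if its truncations by every
positive vector tend to zero in norm. For a net in a band $B$, the
truncating vectors may be taken either from $B$ or from~$X$. The two
resulting convergences agree if $B$ is a projection band, and
Kandi\'c, Marabeh, and Troitsky asked whether the converse holds
\cite[Question~4.7]{KMT}.

The question was settled in~\cite{BCTW}, in the much wider setting of
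locally solid convergence structures: if $X$ is complete and
Hausdorff, and the two unbounded convergences on an ideal $J$ agree,
then the adherence of $J$ is a projection band. This is Theorem~11.7
of~\cite{BCTW}, the result announced in the introduction of that
paper, and our main purpose is to simplify its proof. (Numbers refer
to the April 2024 version of~\cite{BCTW}.)

The original proof, the only one we know of, has two parts. The first
shows that the net $[0,x]\cap J$ is Cauchy. It passes through the
unbounded modification of relative uniform convergence with respect
to~$J$, a comparison principle for monotone nets with different index
sets, and the fact that relative uniform convergence is the strongest
locally solid convergence \cite[Lemma~11.4, Propositions~3.9
and~5.1]{BCTW}. The second is a separate criterion for the adherence
to be a projection band. There the limit is identified with a supremum
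by a monotone convergence theorem, and an order argument shows that the
remainder is disjoint from~$J$ \cite[Propositions~3.8
and~11.3]{BCTW}.

Our proof is in Section~\ref{sec:ideal}. From~\cite{BCTW} we keep the
idea of showing that truncations of $x$ form a Cauchy net, and our
inequality is a variant of the one in their Lemma~11.4; a related
Cauchy argument for order convergence appears in
\cite[Section~5]{Bil23}. The simplification has two sources. First,
the estimate that makes the net Cauchy already makes the remainder
disjoint from~$J$, so the second part of the original proof is not
needed. Second, if the truncations $x\wedge nv$ are indexed by the
pairs $(n,v)$, then the estimate compares two nets term by term. The
definition of local solidity then applies as it stands, and no
comparison principle or auxiliary convergence is needed.

In Section~\ref{sec:Choquet}, which is independent of
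Section~\ref{sec:ideal}, we treat another principal result
of~\cite{BCTW}, Theorem~9.13: order convergence is Choquet iff the
vector lattice is discrete. The original proof uses the Krein--Kakutani
representation, a Urysohn lemma for dense sublattices, the description
of order convergence in $C(K)$ from~\cite{BT}, and the transfer of
order convergence between regular sublattices. We replace all of these
with one filter, defined in terms of disjointness.

\section{Preliminaries}

Throughout, $X$ is an Archimedean vector lattice. We write $A^d$ for
the disjoint complement of a set~$A$, and $u^d$ for $\{u\}^d$. Our
terminology follows \cite{AB,BCTW,OTW}.

\subsection*{Locally solid convergences}
Recall that in a convergence structure constant nets converge, and
convergence passes to quasi-subnets. In particular, it is not affected
by passing to a tail, or by regarding a net indexed by $A$ as a net
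indexed by $A\times B$. A convergence structure $\eta$ on~$X$, denoted
by ``$\to$'', is \term{locally solid} if the linear operations are
continuous and $x_\alpha\to 0$ whenever $y_\alpha\to 0$ and
$\abs{x_\alpha}\le\abs{y_\alpha}$ for all~$\alpha$ (equivalently, for
all $\alpha$ in a tail). It is \term{Hausdorff} if limits are unique.
It is \term{complete} if every Cauchy net converges, where
$(x_\alpha)_{\alpha\in A}$ is \term{Cauchy} if the net
$(x_\alpha-x_\beta)$, indexed by $A\times A$, tends to zero.

The \term{adherence} $\overline{J}^1$ of an ideal $J$ consists of the
limits of all convergent nets in~$J$. It is a linear subspace because
the linear operations are continuous.

\subsection*{Unbounded modification}
A net $(x_\alpha)$ converges to $x$ in the \term{unbounded
  modification} $\mathrm{u}\eta$ of $\eta$ if
$\abs{x_\alpha-x}\wedge u\to 0$ for all $u\in X_+$. An ideal $J$ thus
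carries two convergences, $(\mathrm{u}\eta)_{|J}$ and
$\mathrm{u}(\eta_{|J})$. They are equal precisely when every net
$(z_\alpha)$ in $J$ satisfies
\begin{equation}\label{hyp}
  \abs{z_\alpha}\wedge u\to 0\ \text{ for all }u\in J_+
  \quad\Longrightarrow\quad
  \abs{z_\alpha}\wedge x\to 0\ \text{ for all }x\in X_+.
\end{equation}

\section{Adherence of an ideal}
\label{sec:ideal}

Let $\eta$ be a Hausdorff locally solid convergence on~$X$; this is
also the standing assumption of \cite[Section~11]{BCTW}. For
$u\in X_+$ we have
\begin{equation}\label{disj}
  z_\alpha\to z\quad\text{and}\quad\abs{z_\alpha}\wedge u\to 0
  \quad\Longrightarrow\quad z\perp u.
\end{equation}
Indeed, $\abs{z}\wedge u\le\abs{z-z_\alpha}+\abs{z_\alpha}\wedge u\to 0$,
so the constant net $\abs{z}\wedge u$ converges both to itself and to
zero.

\begin{theorem}[{\cite[Theorem~11.7]{BCTW}}]\label{main}
  Let $\eta$ be a complete Hausdorff locally solid convergence on~$X$,
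  and let $J$ be an ideal such that
  $(\mathrm{u}\eta)_{|J}=\mathrm{u}(\eta_{|J})$. Then
  $\overline{J}^1$ is a projection band.
\end{theorem}

\begin{proof}
  Fix $x\in X_+$. For $\alpha=(n,v)$ in $\mathbb N\times J_+$, ordered
  coordinate-wise, put
  \begin{displaymath}
    y_\alpha=x\wedge nv\in J\qquad\text{and}\qquad
    r_\alpha=x-y_\alpha=(x-nv)^+.
  \end{displaymath}
  The infimum of two vectors lies below each of their convex
  combinations, so
  \begin{displaymath}
    (x-nv)\wedge v\le\tfrac{1}{n+1}(x-nv)+\tfrac{n}{n+1}v
    =\tfrac{1}{n+1}x.
  \end{displaymath}
  Taking positive parts gives $r_\alpha\wedge v\le\frac{1}{n+1}x$.
  Given $u\in J_+$, we eventually have $v\ge u$, and local solidity
  yields
  \begin{equation}\label{key}
    r_\alpha\wedge u\to 0\qquad\text{for every }u\in J_+.
  \end{equation}

  The vectors $y_\alpha-y_\beta=r_\beta-r_\alpha$ lie in~$J$, and
  $\abs{y_\alpha-y_\beta}\wedge u\le r_\alpha\wedge u+r_\beta\wedge u\to 0$
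  for every $u\in J_+$. By~\eqref{hyp},
  $\abs{y_\alpha-y_\beta}=\abs{y_\alpha-y_\beta}\wedge x\to 0$. Hence
  $(y_\alpha)$ converges to some $y\in\overline{J}^1$. Now
  $r_\alpha\to x-y$, so $x-y\in J^d$ by \eqref{key} and~\eqref{disj}.

  Thus the subspace $\overline{J}^1+J^d$ contains $X_+$, and so
  equals~$X$. Also, \eqref{disj} with $u\in(J^d)_+$ gives
  $\overline{J}^1\subseteq J^{dd}$. As $J^{dd}\cap J^d=\{0\}$, it
  follows that $\overline{J}^1=J^{dd}$ and $X=J^{dd}\oplus J^d$.
\end{proof}

For closed ideals we recover the ``for some, equivalently for all''
form in which the result is announced in~\cite{BCTW}.

\begin{corollary}\label{closed}
  Let $\eta$ be a complete Hausdorff locally solid convergence on~$X$,
  and $J$ an $\eta$-closed ideal (for instance, a band). The following
  are equivalent:
  \begin{enumerate}
  \item\label{c-pb} $J$ is a projection band;
  \item\label{c-all}
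    $(\mathrm{u}\lambda)_{|J}=\mathrm{u}(\lambda_{|J})$ for every
    locally solid convergence $\lambda$ on~$X$;
  \item\label{c-one} $(\mathrm{u}\eta)_{|J}=\mathrm{u}(\eta_{|J})$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Bands are disjoint complements, so they are closed by~\eqref{disj}.
  If $P$ is a band projection onto $J$ then
  $\abs{z}\wedge x=\abs{z}\wedge Px$ for all $z\in J$ and $x\in X_+$,
  which gives \eqref{c-pb}$\Rightarrow$\eqref{c-all}. The implication
  \eqref{c-all}$\Rightarrow$\eqref{c-one} is trivial, and
  \eqref{c-one}$\Rightarrow$\eqref{c-pb} is Theorem~\ref{main}.
\end{proof}

For norm convergence on a Banach lattice, this is the answer to the
question in~\cite{KMT}.

\begin{example}
  \emph{Closedness cannot be omitted in Corollary~\ref{closed}.} Take
  $J=c_{00}$ in $X=\ell_1$ with norm convergence. Then $J$ is not a
  band, yet \eqref{hyp} holds because $J_+$ is dense in $X_+$ and
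  $\abs{z_\alpha}\wedge x\le\abs{z_\alpha}\wedge u+\abs{x-u}$ for
  $x,u\in X_+$.
\end{example}

\section{The Choquet property of order convergence}
\label{sec:Choquet}

For a filter $\mathcal F$ on~$X$, put
\begin{displaymath}
  W(\mathcal F)=\bigl\{w\in X_+\mid[-w,w]\in\mathcal F\bigr\}.
\end{displaymath}
This set is closed under finite infima, so it may be viewed as a
decreasing net. Hence $\mathcal F$ \term{converges in order} to zero
iff $W(\mathcal F)$ is non-empty and has infimum zero. For a net, the
same applies to its tail filter. The unbounded modification of order
convergence is \term{uo-convergence}. Order convergence implies
uo-convergence, and the two agree on filters that contain an order
interval.

A convergence is \term{Choquet} if a filter converges to $x$ as soon
as all the ultrafilters containing it do. Topological convergences are
Choquet, since a filter is the intersection of the ultrafilters
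containing it. By translation, it is enough to consider $x=0$ below.

A vector $a>0$ is an \term{atom} if $[0,a]$ contains no two disjoint
non-zero vectors, and $X$ is \term{discrete} if every non-zero
positive vector dominates an atom. We use the classical fact that the
span of an atom in an Archimedean vector lattice is a projection band
\cite[Theorem~26.4]{LZ}.

The following lemma is the usual argument for order dense sublattices;
cf.\ \cite[Theorem~1.34]{AB}.

\begin{lemma}\label{dense}
  Let $e>0$ and $S\subseteq[0,e]$. Suppose that for every $0<h\le e$
  there is $0<g\le h$ such that $ng\in S$ whenever $n\in\mathbb N$ and
  $ng\le e$. Then $\sup S=e$.
\end{lemma}

\begin{proof}
  Let $w$ be an upper bound of~$S$. Suppose that $h:=e-e\wedge w$ is
  non-zero, and choose $g$ for this~$h$. If $ng\le e$ then $ng\in S$,
  hence $(n+1)g\le e\wedge w+h=e$. By induction, $ng\le e$ for
  all~$n$, contrary to the Archimedean property. Therefore, $w\ge e$.
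\end{proof}

\begin{proposition}\label{filter}
  Suppose that $e>0$ dominates no atom. Let $\mathcal F$ be the filter
  generated by the sets
  \begin{displaymath}
    [0,e]\cap(u^d\cup v^d),\qquad u,v\in X_+,\quad u\perp v.
  \end{displaymath}
  Then $\mathcal F$ does not converge to zero in order, but every
  ultrafilter containing $\mathcal F$ does.
\end{proposition}

\begin{proof}
  All the generating sets contain~$0$, so $\mathcal F$ is indeed a
  filter. Let $S$ be the intersection of the sets given by finitely
  many pairs $(u_1,v_1),\dots,(u_k,v_k)$, and let $0<h\le e$. Start
  with $g=h$ and, for $i=1,\dots,k$ in turn, replace $g$ with
  $g\wedge u_i$ unless the latter is zero. We end with a vector
  $0<g\le h$ which, for each~$i$, is disjoint from $u_i$ or
  from~$v_i$. The same is true of its multiples, so $\sup S=e$ by
  Lemma~\ref{dense}. Thus $e$ is a lower bound of $W(\mathcal F)$, and
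  $\mathcal F$ is not order null.

  Now let $\mathcal U\supseteq\mathcal F$ be an ultrafilter, and put
  $D=\{u\in[0,e]\mid u^d\in\mathcal U\}$. Every $0<h\le e$ dominates
  two disjoint vectors $u,v>0$. Since $u^d\cup v^d\in\mathcal U$, one
  of $u$ and $v$ is in~$D$, together with all its multiples
  in~$[0,e]$. By Lemma~\ref{dense}, $\sup D=e$. For $u\in D$ and
  $x\in[0,e]\cap u^d$ we have $x+u=x\vee u\le e$. Hence
  $e-u\in W(\mathcal U)$ for all $u\in D$, and $\inf W(\mathcal U)=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem~9.13]{BCTW}}]\label{Choquet}
  The following are equivalent:
  \begin{enumerate}
  \item\label{t-disc} $X$ is discrete;
  \item\label{t-top} uo-convergence on $X$ is topological;
  \item\label{t-uo} uo-convergence on $X$ is Choquet;
  \item\label{t-o} order convergence on $X$ is Choquet.
  \end{enumerate}
\end{theorem}

\begin{proof}
  \eqref{t-disc}$\Rightarrow$\eqref{t-top} For an atom~$a$, write the
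  band projection onto its span as $P_ax=\varphi_a(x)a$; then
  $\varphi_a$ is a lattice homomorphism. It suffices to show that a
  net $(x_\alpha)$ in $X_+$ is uo-null iff $\varphi_a(x_\alpha)\to 0$
  for every atom~$a$. Then uo-convergence is given by the weak
  topology of these functionals.

  Suppose that $(x_\alpha)$ is uo-null, and let $0<\varepsilon<1$. Some
  $w$ with $w\not\ge\varepsilon a$ dominates a tail of
  $(x_\alpha\wedge a)$. On this tail,
  $\varphi_a(x_\alpha)\wedge 1\le\varphi_a(w)<\varepsilon$. Hence
  $\varphi_a(x_\alpha)\to 0$.

  Conversely, suppose that $\varphi_a(x_\alpha)\to 0$ for all atoms~$a$.
  Fix $u\in X_+$, and let $W$ be the set of vectors that dominate a
  tail of $(x_\alpha\wedge u)$; note that $u\in W$. Since
  $x_\alpha\wedge u\le u-P_au+\varphi_a(x_\alpha)a$, we have
  $u-P_au+\varepsilon a\in W$ for all $a$ and all $\varepsilon>0$. So
  if $z$ is a lower bound of $W$ then $\varphi_a(z^+)=0$ for all~$a$.
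  Then $z^+$ dominates no atom, hence $z^+=0$. Thus $\inf W=0$.

  \eqref{t-top}$\Rightarrow$\eqref{t-uo} was noted above.

  \eqref{t-uo}$\Rightarrow$\eqref{t-o} Suppose that every ultrafilter
  containing $\mathcal F$ is order null. Then $\mathcal F$ is uo-null,
  and it remains to see that it contains an order interval. If not,
  the sets $F\setminus[-w,w]$ with $F\in\mathcal F$ and $w\in X_+$
  form a filter base. An ultrafilter $\mathcal U$ containing them
  satisfies $\mathcal U\supseteq\mathcal F$ and
  $W(\mathcal U)=\varnothing$, a contradiction.

  \eqref{t-o}$\Rightarrow$\eqref{t-disc} follows from
  Proposition~\ref{filter}.
\end{proof}

\begin{remark}
  Only the last implication is proved in a new way; the arguments for
  the others are standard, and are included for completeness. The
  equivalence of \eqref{t-disc} and \eqref{t-top} predates~\cite{BCTW}.
  See \cite{ABT} for its history and a proof via $C(K)$, and
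  \cite{BRTWGW} for related results in pervasive ordered vector spaces.
  The filter in Proposition~\ref{filter} is a point-free counterpart
  of the net of bump functions with shrinking supports in
  \cite[Lemma~9.12]{BCTW}. In that proof, compactness selects a point
  at which the supports accumulate. Here an ultrafilter chooses one
  side of each disjoint pair.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB}
C.D.~Aliprantis and O.~Burkinshaw,
\emph{Positive operators}, Springer, Dordrecht, 2006.

\bibitem{ABT}
A.~Avil\'es, E.~Bilokopytov, and V.G.~Troitsky,
Atomicity of Boolean algebras and vector lattices in terms of order
convergence, arXiv:2311.15049.

\bibitem{Bil23}
E.~Bilokopytov,
Locally solid convergences and order continuity of positive operators,
arXiv:2202.02536.

\bibitem{BCTW}
E.~Bilokopytov, J.~Conradie, V.G.~Troitsky, and J.H.~van der Walt,
Locally solid convergence structures, to appear in
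\emph{Dissertationes Math.}, arXiv:2404.15641.

\bibitem{BRTWGW}
E.~Bilokopytov, M.~Roelands, S.~Tiersma, J.H.~van der Walt,
O.~van Gaans, and M.~Wortel,
Order convergence in ordered vector spaces: compactness, atoms,
pervasiveness, and ice cream spaces, arXiv:2610.16554.

\bibitem{BT}
E.~Bilokopytov and V.G.~Troitsky,
Order and uo-convergence in spaces of continuous functions,
\emph{Topology Appl.} 308 (2022), Paper No.~107999.

\bibitem{KMT}
M.~Kandi\'c, M.A.A.~Marabeh, and V.G.~Troitsky,
Unbounded norm topology in Banach lattices,
\emph{J. Math. Anal. Appl.} 451 (2017), 259--279.

\bibitem{LZ}
W.A.J.~Luxemburg and A.C.~Zaanen,
\emph{Riesz spaces. Vol.~I}, North-Holland, Amsterdam, 1971.

\bibitem{OTW}
M.~O'Brien, V.G.~Troitsky, and J.H.~van der Walt,
Net convergence structures with applications to vector lattices,
\emph{Quaest. Math.} 46 (2023), 243--280.

\end{thebibliography}

\end{document}
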